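\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\DD}{\mathbb D}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem*{main}{Main theorem}

\begin{document}

\title[2D Euler-$\alpha$ equations below $H^3$]{Global Well-Posedness and Blow-up below $H^3$ for 2D Euler-$\alpha$ Equations in an Exterior Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
You and Zang proved that the 2D Euler-$\alpha$ equations outside an obstacle are globally well-posed in $H^s$ for $s\ge3$, and asked what happens for $s<3$. We prove global well-posedness when the unfiltered vorticity is a finite measure plus an $L^2$ function, and more generally when it is a distribution whose mass diverges at an Osgood rate. The flow is Lipschitz and Sobolev regularity persists. Some restriction of this kind is needed: outside any obstacle with an axis of symmetry, and for every $2\le s<5/2$, we construct $H^s$ data whose solution blows up in finite time.
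\end{abstract}

\maketitle

\noindent{\sl Keywords\/}: Euler-$\alpha$ equations; exterior domain; measure vorticity; finite time blow-up

\vskip 0.2cm
\noindent{\sl AMS Subject Classification} (2020): 35Q35; 35B44; 76B03

\section{Introduction}

Let $\Omega=\mathbb R^2\setminus\overline{\mathcal O}$, where the obstacle $\mathcal O$ is the interior of a smooth Jordan curve $\Gamma$. We study the Euler-$\alpha$ equations with the no-slip condition,
\begin{equation}\label{EA}
\begin{cases}
\partial_tv+u\cdot\nabla v+(\nabla u)^Tv+\nabla\pi=0,\quad v=u-\alpha^2\Delta u&\text{in }\Omega\times(0,T),\\
\dive u=0&\text{in }\Omega\times[0,T),\\
u|_\Gamma=0,\quad u|_{t=0}=u_0,
\end{cases}
\end{equation}
for velocities of finite energy. The \emph{unfiltered} vorticity $q=\curl v$ is transported by the \emph{filtered} velocity $u$. The system describes an inviscid fluid of second grade. It is also the geodesic equation of an $H^1$ metric on area preserving diffeomorphisms \cite{HMR,Sh}, and a vortex blob model \cite{OS}. After a dilation we may take $\alpha=1$.

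In the whole plane, Oliver and Shkoller \cite{OS} obtained a unique global solution when $q_0$ is a finite measure. With the no-slip condition less is known. For bounded domains, global well-posedness in $H^3$ is proved in \cite{Sh,LNTZ}, and Busuioc and Iftimie \cite{BI} reached $q_0\in L^p$, $p>1$. In the half plane, Busuioc, Iftimie, Lopes Filho and Nussenzveig Lopes \cite{BILN1} proved existence, with an energy inequality, for measures that belong to $\dot H^{-1}$. For exterior domains, You and Zang \cite{YZ} proved global well-posedness in $H^s$, $s\ge3$. Bounded, compactly supported $q_0$ outside a disc, with arbitrary circulation, is treated in \cite{BILN2}.

In all these results $q_0$ is at least a measure. You and Zang ask in \cite[Section 5]{YZ} for solutions with $u_0\in H^s$, $s<3$, in which case $q_0$ is only a distribution. We prove two results.
\begin{itemize}
\item The Main theorem, in Section 4, gives global existence, uniqueness, stability and conservation of energy whenever $q_0$ is a finite measure plus an $L^2$ function. Point vortices are allowed. The mass may even be infinite: it suffices, for example, that $u_0$ can be approximated within $e^{-N}$ by fields whose vorticity has mass $O(N\log N)$.
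\item Theorem \ref{blowup} shows that mass $O(e^{\beta N})$ does not suffice, however small $\beta>0$ is. It also shows that the theorem of \cite{YZ} is false for $2\le s<5/2$, already outside a disc.
\end{itemize}
To our knowledge, the second result is the first finite time singularity for the 2D Euler-$\alpha$ equations. The blow-up in \cite{LYZ} concerns the Euler--Poincar\'e system, which has no incompressibility constraint.

For global existence the difficulty is that $\nabla u$ is unbounded when $q$ is a measure. However, the symmetric gradient of the whole-plane kernel is bounded, as noted in \cite[Section 2]{BILN2}. We prove that this remains true up to a no-slip boundary, so that the flow is Lipschitz. Uniqueness follows from a borderline form of the argument of Yudovich \cite{Yu}. To go beyond measures we split the datum at a scale fixed by the distortion of the flow, in the spirit of Vishik \cite{Vi}.

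For the blow-up the difficulty is to sustain a hyperbolic flow whose strain becomes infinite. As in Kiselev and \v Sver\'ak \cite{KS}, the strain near the stagnation point is essentially an integral over the larger scales. As in Elgindi \cite{El}, a small exponent makes this integral dominate all other terms. We prescribe the pressure instead of the initial datum. Along each trajectory the momentum equation is then a linear ODE with an exponential dichotomy \cite{Co}, and we solve it forward in one component and backward in the other. A fixed point of this procedure is an exact solution. Schauder's theorem has been used for blow-up profiles in other problems, see for instance \cite{Ch}.

Section 2 fixes the notation and recalls known results. Section 3 contains the technical lemmas. Global well-posedness is proved in Section 4 and blow-up in Section 5. Section 6 lists what remains open.

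\section{Notations and preliminaries}

We write $B_r=B(0,r)$, $\|\cdot\|_p$ for the $L^p$ norm, $\nabla^\perp=(-\partial_2,\partial_1)$ and $(\nabla u)_{ij}=\partial_ju_i$. Matrices carry the operator norm. The space of finite signed measures on $\Omega$ is $\mathcal M$. We set
\begin{gather*}
\mathcal D=\{\phi\in C_c^\infty(\Omega)^2:\dive\phi=0\},\qquad V=\{u\in H_0^1(\Omega)^2:\dive u=0\},\\
\DD u=\tfrac12(\nabla u+\nabla u^T),\qquad [u,\phi]=u\cdot\nabla\phi-\phi\cdot\nabla u,\\
q[u]=\curl(u-\Delta u),\qquad\|u\|_*=\|u\|_{H^1}+\|q[u]\|_{\mathcal M+L^2},
\end{gather*}
and denote the $H^1$ scalar product by $(\cdot,\cdot)_V$. Each element of $\mathcal D$ is $\nabla^\perp\varphi$ for some $\varphi\in C_c^\infty(\mathbb R^2)$ that is constant near $\overline{\mathcal O}$.

For real $k\ge6$ let $1/p_k=1/2+1/k$ and $1/p_k'=1/2-1/k$. Our solutions take values in
\[
Y=\Big\{u\in V:\ \|u\|_Y:=\sup_{k\ge6}k^{-1/2}\|u\|_{W^{2,p_k}+H^2}<\infty\Big\}.
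\]
Thus $V\cap H^2\subset Y\subset H^1\cap W^{1,6}$. With $C$ independent of $k$,
\begin{equation}\label{sob}
\|u\|_{W^{1,k/2}}\le Ck\|u\|_Y,\qquad\|f\|_\infty\le C\sqrt k\,\|f\|_{W^{1,p_k'}}.
\end{equation}
Indeed, after extension to the plane, $|f|$ is bounded by a multiple of the convolution of $|f|+|\nabla f|$ with $|x|^{-1}1_{B_1}$. This kernel has $L^{p_k}$ norm at most $C\sqrt k$, and Young's inequality gives \eqref{sob}.

\begin{definition}\label{weak}
A weak solution of \eqref{EA} on $[0,T]$ is a field $u\in C([0,T];V)\cap L^\infty(0,T;Y)$ with $u(0)=u_0$ such that, for all $\phi\in\mathcal D$ and $t\le T$,
\begin{equation}\label{wf}
(u(t)-u_0,\phi)_V=\int_0^t\mathcal B(u,u,\phi)\dif t',\qquad\mathcal B(a,b,\phi):=\int_\Omega(a-\Delta a)\cdot[b,\phi]\dif x.
\end{equation}
\end{definition}

The identity \eqref{wf} is the formulation of \cite{YZ} for test fields independent of time, after one integration by parts.

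\begin{definition}\label{mod}
Let $m:[0,\infty)\to[1,\infty)$ be continuous and nondecreasing. We say that $u_0\in V$ has mass modulus $m$ if for every $N\ge0$ we can write $u_0=a_N+b_N$, with $a_N,b_N\in V$ and
\[
\|q[a_N]\|_{\mathcal M+L^2}\le m(N),\qquad\|b_N\|_{H^2}+\|b_N\|_{W^{2,4}}\le e^{-N}.
\]
\end{definition}

We shall use the following two known results.

\begin{lemma}\label{stokes}
{\rm(i)} For $1<p<\infty$ and $g\in L^p(\Omega)^2$, the problem
\[
u-\Delta u+\nabla\pi=g,\qquad\dive u=0,\qquad u|_\Gamma=0
\]
has a unique solution $u=\cS g\in W^{2,p}$, $\nabla\pi\in L^p$. The operator $\cS$ does not depend on $p$, and $\|\cS g\|_{W^{2,p}}\le C_p\|g\|_p$.

{\rm(ii)} If $u\in V$ and $q[u]\in L^2$, then $\|u\|_{H^3}\le C(\|u\|_{H^1}+\|q[u]\|_2)$.
\end{lemma}

Part (i) is in \cite{FS}. By interpolation, $C_p$ is locally bounded in $p$. For $p\le2$, $\cS g$ is the element of $V$ with $(\cS g,\phi)_V=\int g\cdot\phi$ for all $\phi\in\mathcal D$. Part (ii) is the local $H^4$ estimate \cite{ADN} for a stream function, which solves $\Delta^2\psi=\curl u-q[u]$ with $\nabla\psi|_\Gamma=0$, summed over a covering by discs of fixed radius.

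\begin{lemma}[see \cite{YZ}]\label{YZ}
For $u_0\in V\cap H^3$ and any $T>0$, there is a weak solution in $L^\infty(0,T;H^3)$.
\end{lemma}

\section{Technical lemmas and their proofs}

In Sections 3 and 4, constants depend only on $\Omega$ and on the exponents of the spaces involved. They never depend on $k$. We begin with the elliptic estimate.

\begin{lemma}\label{elliptic}
Let $u\in V$ and $\|u\|_*<\infty$. Then
\[
\|u\|_Y+\|\DD u\|_\infty\le C\|u\|_*.
\]
Moreover, there are $u^n\in V\cap H^3$ with $\|u^n\|_*\le C\|u\|_*$ and $\|u^n-u\|_{W^{2,3/2}}\to0$.
\end{lemma}

\begin{proof}
Write $q[u]=\nu+f$ with $\|\nu\|_{\mathcal M}+\|f\|_2\le2\|u\|_*$. Fix $\chi\in C_c^\infty(B_1)$ equal to $1$ near the origin, and let $K_0=\frac1{2\pi}\nabla^\perp(\chi\log|x|)$. Then $\curl K_0=\delta_0+h_0$ with $h_0\in C_c^\infty$, and $\|K_0\|_{p_k}\le C\sqrt k$. Put
\[
u'=\cS(K_0*\nu),\qquad u''=u-u',\qquad\text{so that}\quad q[u'']=f-h_0*\nu.
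\]
Lemma \ref{stokes} gives $\|u'\|_{W^{2,p_k}}\le C\sqrt k\|u\|_*$ and $\|u''\|_{H^3}\le C\|u\|_*$. This bounds $\|u\|_Y$ and $\|\DD u''\|_\infty$. The approximations are $u^n=\cS(K_0*\nu_n)+u''$, where $\nu_n$ is a mollification of $\nu$ in $\mathbb R^2$.

We have $u'=\int U_y\dif\nu(y)$ with $U_y=\cS(K_0(\cdot-y))$. It remains to bound $\|\DD U_y\|_\infty$ uniformly in $y\in\Omega$. Let $d=c_0\min\{1,\dist(y,\Gamma)\}$. If $c_0=c_0(\Omega)<1$ is small, then whenever $\dist(y,\Gamma)<1$ there is a disc $B(y^*,d)\subset\mathcal O$ with $|y-y^*|\le Cd$.

Let $\Psi=-\frac1{8\pi}\chi|x|^2\log|x|$, so that $-\Delta^2\Psi=\delta_0+h$ with $h\in C_c^\infty(B_1)$. Set $h_d=d^{-2}h(\cdot/d)$ and $U'=\nabla^\perp\big(d^2\Psi((\cdot-y)/d)\big)\in V$. In
\[
\nabla^2(|x|^2\log|x|)=(2\log|x|+1)\,\mathrm{Id}+2\,\frac{x\otimes x}{|x|^2}
\]
the unbounded term is a multiple of the identity, which does not contribute to $\DD\nabla^\perp$. Hence $\|\DD U'\|_\infty\le C$.

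If $\dist(y,\Gamma)\ge1$, let $g=0$. Otherwise let
\[
g(x)=(y^*-y)^\perp\int_0^1h_d\big(x-y^*-\theta(y-y^*)\big)\dif\theta.
\]
Then $\curl g=h_d(\cdot-y)-h_d(\cdot-y^*)$, which equals $h_d(\cdot-y)$ in $\Omega$. Also $|g|\le C/d$, and $g$ is supported in $B(y,Cd)$. By the Gagliardo--Nirenberg inequality and the embedding $W^{2,4/3}\subset W^{1,4}$,
\[
\|\nabla\cS g\|_\infty\le C\|\cS g\|_{W^{1,4}}^{1/2}\|\cS g\|_{W^{2,4}}^{1/2}\le C\|g\|_{4/3}^{1/2}\|g\|_4^{1/2}\le C.
\]
The remainder $R=U_y-U'+\cS g$ is bounded in $V$, and
\[
q[R]=h_0(\cdot-y)-(\Delta\Psi)((\cdot-y)/d)-h_d(\cdot-y)+\curl g
\]
is bounded in $L^2(\Omega)$ in both cases. So $R$ is bounded in $H^3\subset W^{1,\infty}$.
\end{proof}

The next lemma gives uniqueness without any assumption on the vorticity.

\begin{lemma}\label{stab}
Weak solutions conserve $\|u(t)\|_{H^1}$. If $u,\tilde u$ are weak solutions bounded by $M$ in $L^\infty(0,T;Y)$, then
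\begin{equation}\label{holder}
\|u(t)-\tilde u(t)\|_{H^1}\le CM\Big(\frac{\|u(0)-\tilde u(0)\|_{H^1}}{CM}\Big)^{\exp(-CMt)}.
\end{equation}
\end{lemma}

\begin{proof}
The space $\mathcal D$ is dense in $Z=V\cap W^{1,3}$. To see this, truncate the stream function at infinity after subtracting its mean on the cut-off annulus, as in \cite[Lemma 3.3]{YZ}, and use density on bounded domains. We have $Y\subset Z$ and $|\mathcal B(u,u,\phi)|\le C\|u\|_Y^2\|\phi\|_Z$. Hence $\partial_tu\in L^\infty(0,T;Z')$ for the triple $Z\subset V\subset Z'$, and solutions may be used as test fields. Conservation of energy follows from $[u,u]=0$.

For $w=u-\tilde u$ we get
\[
\frac12\frac{\dif}{\dif t}\|w\|_{H^1}^2=\mathcal B(w,u,w)+\mathcal B(\tilde u,w,w)=\mathcal B(w,u,w).
\]
Since $[u,w]$ vanishes on $\Gamma$, the right side equals $\int w\cdot[u,w]+\nabla w:\nabla[u,w]$. The term $u\cdot\nabla(|w|^2+|\nabla w|^2)$ has zero integral. By H\"older's inequality, \eqref{sob} and interpolation,
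\begin{align*}
|\mathcal B(w,u,w)|&\le C\int_\Omega|\nabla u|(|w|^2+|\nabla w|^2)+|\nabla^2u||w||\nabla w|\dif x\\
&\le CkM\big(\|w\|_{W^{1,p_k'}}+\|w\|_{H^1}\big)^2\\
&\le CkM\|w\|_{H^1}^{2-8/k}\|w\|_{H^1\cap W^{1,4}}^{8/k}.
\end{align*}
Let $y=\|w\|_{H^1}^2/(C_1M)^2$, with $C_1$ so large that $y\le e^{-6}$. Then $y'\le CkMy^{1-4/k}$ for every $k\ge6$. The choice $k=\log(1/y)$ gives $y'\le CMy\log(1/y)$, and Osgood's lemma yields \eqref{holder}.
\end{proof}

For an area preserving bi-Lipschitz map $X$, let $X_\#$ be the push-forward of measures, and define $X_*g$ by $(X_*g)\circ X=(\nabla X)^{-T}g$.

\begin{lemma}\label{flow}
Let $u$ be a weak solution with $\DD u$ bounded, and let $I(t)=\int_0^t\|\DD u\|_\infty\dif t'$. Then $u$ has a unique flow $X_t$. It satisfies $\det\nabla X_t=1$, and $X_t^{\pm1}$ are Lipschitz with constant $e^{I(t)}$. The linear operator $\mathcal T_ta=\cS X_{t*}(a-\Delta a)$ satisfies
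\begin{equation}\label{T}
\|\mathcal T_ta\|_{W^{2,p}}\le Ce^{I(t)}\|a\|_{W^{2,p}},\qquad\|\mathcal T_ta\|_{H^s}\le Ce^{I(t)}\|a\|_{H^s}
\end{equation}
for $1<p<\infty$ and $2\le s\le3$. If $a\in V$ and $\|a\|_*<\infty$, then $q[\mathcal T_ta]=X_{t\#}q[a]$.
\end{lemma}

\begin{proof}
Extend $u$ by zero to $\mathbb R^2$. By interpolation it lies in $C([0,T];W^{1,3})$. The field and its mollifications satisfy
\[
|(u(x)-u(y))\cdot(x-y)|\le\|\DD u\|_\infty|x-y|^2.
\]
This gives uniqueness of the flow and the Lipschitz bounds. For the flow $X'$ of any other field $u'$ it also gives
\begin{equation}\label{flowstab}
\|X_t-X_t'\|_\infty\le e^{I(t)}\int_0^t\|u-u'\|_\infty\dif t'.
\end{equation}
So $X_t$ is the limit of the flows of the mollified fields, and $\det\nabla X_t=1$. A change of variables now shows that
\[
\int X_{t*}g\cdot\nabla^\perp\varphi\dif x=\int g\cdot\nabla^\perp(\varphi\circ X_t)\dif x.
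\]
Therefore $\curl X_{t*}g=X_{t\#}\curl g$ whenever $\curl g\in\mathcal M+L^2$. By Lemma \ref{stokes}, $\cS X_{t*}$ maps $L^p$ to $W^{2,p}$ and $H^1$ to $H^3$, with norms at most $Ce^{I(t)}$. Interpolation completes the proof of \eqref{T}.
\end{proof}

We call a weak solution \emph{Lagrangian} if $\DD u$ is bounded and $u(t)=\mathcal T_tu_0$. With $v_0=u_0-\Delta u_0$, the last condition is Kelvin's theorem in the form
\begin{equation}\label{kelvin}
(u(t),\nabla^\perp\varphi)_V=\int_\Omega v_0\cdot\nabla^\perp(\varphi\circ X_t)\dif x\qquad\text{for all }\nabla^\perp\varphi\in\mathcal D.
\end{equation}

\begin{lemma}\label{limit}
Let $u^n$ be Lagrangian solutions on $[0,T]$ with $\|u^n(t)\|_Y+\|\DD u^n(t)\|_\infty\le M$. Suppose that $u^n(0)\to u_0$ in $W^{2,3/2}+H^2$. Then $u^n$ converges in $C([0,T];V)$ to a Lagrangian solution with datum $u_0$.
\end{lemma}

\begin{proof}
By \eqref{holder}, $u^n$ converges to some $u$ in $C([0,T];V)$. By interpolation it converges in $C([0,T];W^{1,3})$, hence uniformly. The bounds pass to the limit by weak lower semicontinuity. For $\phi\in\mathcal D$ we have $[u^n,\phi]\to[u,\phi]$ in $L^3$, while $\Delta u^n\rightharpoonup\Delta u$ in $L^{3/2}$ on bounded sets. So $u$ satisfies \eqref{wf}.

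By \eqref{flowstab}, $X_t^n\to X_t$ uniformly. Thus $\nabla(\varphi\circ X_t^n)$ converges weak-star in $L^\infty$ to $\nabla(\varphi\circ X_t)$, with supports in a fixed bounded set. So \eqref{kelvin} also passes to the limit.
\end{proof}

\section{Global existence theorems}

We first treat vorticities of finite mass.

\begin{prop}\label{measure}
Let $u_0\in V$ and $q_0=q[u_0]\in\mathcal M+L^2$. Then \eqref{EA} has a Lagrangian solution on every interval $[0,T]$, and for all $t\ge0$
\begin{equation}\label{unif}
q[u(t)]=X_{t\#}q_0,\qquad\|u(t)\|_Y+\|\DD u(t)\|_\infty\le C\|u_0\|_*.
\end{equation}
\end{prop}

\begin{proof}
\textbf{Step 1.} Every Lagrangian solution with such a datum satisfies \eqref{unif}. Indeed, $X_{t\#}$ is an isometry of $\mathcal M+L^2$. Lemmas \ref{stab} and \ref{flow} then give $\|u(t)\|_*=\|u_0\|_*$, and Lemma \ref{elliptic} applies.

\textbf{Step 2.} If $u_0\in H^3$, the solution of Lemma \ref{YZ} is Lagrangian. It is Lipschitz in $x$, and since $[u,\nabla^\perp\varphi]=\nabla^\perp(u\cdot\nabla\varphi)$, the identity \eqref{wf} reads
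\[
(u(t)-u_0,\nabla^\perp\varphi)_V=-\int_0^t\!\!\int_\Omega q\,u\cdot\nabla\varphi\dif x\dif t'.
\]
Taking $\varphi\in C_c^\infty(\Omega)$, we see that $q\in L^\infty(0,T;L^2)$ solves the transport equation. Hence $q(t)=q_0\circ X_t^{-1}$. For general $\nabla^\perp\varphi\in\mathcal D$, the right side is therefore $-\int q_0(\varphi\circ X_t-\varphi)$. The function $\varphi\circ X_t-\varphi$ has compact support in $\Omega$, so an integration by parts gives \eqref{kelvin}.

\textbf{Step 3.} In general, approximate $u_0$ as in Lemma \ref{elliptic}. By Steps 1 and 2, the corresponding solutions satisfy the hypotheses of Lemma \ref{limit}.
\end{proof}

We can now prove the main result.

\begin{main}
Assume that $u_0\in V$ has a mass modulus $m$ with
\begin{equation}\label{osgood}
\int_0^\infty\frac{\dif N}{m(N)}=\infty.
\end{equation}
Then for every $T>0$ the equations \eqref{EA} have a unique weak solution on $[0,T]$. This solution is Lagrangian, conserves $\|u(t)\|_{H^1}$ and obeys the stability estimate \eqref{holder}. If moreover $u_0\in H^s$ with $2\le s\le3$, then $u\in L^\infty(0,T;H^s)$.

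The assumption holds whenever $q[u_0]\in\mathcal M+L^2$. In that case \eqref{unif} holds, and
\[
\|u(t)\|_{H^s}\le Ce^{C\|u_0\|_*t}\|u_0\|_{H^s}\qquad(2\le s\le3,\ t\ge0).
\]
\end{main}

\begin{proof}
Let $a_N,b_N$ be as in Definition \ref{mod}. Let $u^n$ be the solution of Proposition \ref{measure} with datum $a_n$, and let $I$ and $\mathcal T_t$ be associated with $u^n$. Fix $t$, put $N=I(t)$, and split $a_n=a+b$ with $a=a_{\min\{N,n\}}$. Then
\[
\|q[a]\|_{\mathcal M+L^2}\le m(N),\qquad\|b\|_{H^2}+\|b\|_{W^{2,4}}\le2e^{-N},\qquad u^n(t)=\mathcal T_ta+\mathcal T_tb.
\]
By \eqref{T}, the norm of $\mathcal T_tb$ in $H^2\cap W^{2,4}$ is at most $C$. The same then holds in $Y\cap W^{1,\infty}$. By conservation of energy and Lemma \ref{flow},
\[
\|\mathcal T_ta\|_*\le\|u^n(t)\|_{H^1}+C+m(N)\le\|u_0\|_{H^1}+C+m(N).
\]
Lemma \ref{elliptic} now gives
\[
\|u^n(t)\|_Y+\|\DD u^n(t)\|_\infty\le C(1+\|u_0\|_{H^1})\,m(I(t)).
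\]
Since $I'=\|\DD u^n\|_\infty$, we obtain $\int_0^{I(t)}\dif N/m(N)\le C(1+\|u_0\|_{H^1})t$. By \eqref{osgood}, $I(T)$ is bounded independently of $n$. As $\|a_n-u_0\|_{H^2}\to0$, Lemma \ref{limit} provides a Lagrangian solution with datum $u_0$.

Uniqueness, stability and conservation of energy follow from Lemma \ref{stab}. The $H^s$ bounds follow from \eqref{T} and \eqref{unif}. If $q[u_0]\in\mathcal M+L^2$, one may take $b_N=0$ and $m$ constant.
\end{proof}

\begin{remark}
The data of \cite{YZ} are those with $q_0\in L^2$. A constant modulus also covers $V\cap W^{3,p}$ for $1\le p\le2$, point vortices and vortex sheets.

The theorem further applies to every $u_0\in V\cap B^3_{2,\infty}(\Omega)$, although $q_0$ then need not be a measure. Indeed, extend $v_0$ to $g\in B^1_{2,\infty}(\mathbb R^2)$, and let $g_j$ be its smooth truncation to frequencies below $2^j$. Then $\|\curl g_j\|_2\le C\sqrt j$ and $\|g-g_j\|_{L^2\cap L^4}\le C2^{-j/2}$. The splitting $u_0=\cS g_j+\cS(g-g_j)$ gives $m(N)=C\sqrt{1+N}$, with $C$ depending on $u_0$.
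\end{remark}

\section{Finite time blow-up}

In this section $\Omega$ is symmetric about the $x_1$-axis. After a translation along the axis, $B_8\subset\Omega$. A vector field is called \emph{symmetric} if its first component is even in $x_2$ and its second component is odd in $x_2$.

\begin{prop}\label{constr}
Let $0<\delta\le1/32$ and $p=1/(2\delta)$. There are $T,\kappa>0$ such that, for every sufficiently small $\ep>0$, there is $g_0\in L^p$ supported in $B_4$ with the following properties.
\begin{itemize}
\item[(i)] There is a field $u$ with $u(0)=\cS g_0$ that is a Lagrangian solution on $[0,T']$ for each $T'<T$. For $t<T$,
\[
\partial_2u_2(t,\cdot)\ge\kappa\,\ell(t)^{-\ep}\quad\text{on a disc of radius }\ \ell(t):=\big(\kappa\ep(T-t)\big)^{1/\ep}.
\]
\item[(ii)] $\|g_0(\cdot+e)-g_0\|_r\le C_\ep|e|^{1/r-4\delta}$ for $r\in\{1,2,4\}$ and $e\in\mathbb R^2$.
\end{itemize}
\end{prop}

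\begin{proof}
Put
\[
\gamma=1-4\delta=1-2/p,\qquad\eta=\sqrt\ep,\qquad J=\operatorname{diag}(-1,1).
\]
The constants $C$, and those implied by $O(\cdot)$, may depend on $\Omega$ and $\delta$ but not on $\ep$. The symbol $o(1)$ refers to $\ep\to0$. It is uniform in space, in time, and over the set $\mathcal K$ defined below.

\medskip
\textbf{Step 1.} \emph{The constants and the set $\mathcal K$.}
For $|c|\le1$ and $g$ supported in $B_4$, let $\cS_cg(x)=\cS[g(\cdot-ce_1)](x+ce_1)$. This operator preserves symmetry. Let
\[
E(x)=\frac1{4\pi}\Big(-\log|x|\,\mathrm{Id}+\frac{x\otimes x}{|x|^2}\Big)
\]
be the fundamental solution of the Stokes system. Then
\begin{equation}\label{Sc}
\|\cS_cg\|_{C^{1,\gamma}(B_4)}\le C\|g\|_p,\qquad\|\cS_cg\|_\infty+\|\cS_cg-E*g\|_{C^{1,\gamma}(B_4)}\le C\|g\|_{3/2}.
\end{equation}
The bounds on $\cS_cg$ follow from Lemma \ref{stokes}. On $B_7$, the difference $\cS_cg-E*g$ is bounded by $C\|g\|_{3/2}$ and solves the Stokes system with force $-\cS_cg$. Interior regularity gives the last bound.

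Fix a radial $\zeta\in C_c^\infty(B_3)$ equal to $1$ on $B_2$, and set
\[
\bar u=\nabla^\perp(\zeta x_1x_2),\qquad\bar g=\bar u-\Delta\bar u-\tfrac12\nabla\big(\zeta(x_2^2-x_1^2)\big),\qquad K=2\|\nabla\bar u\|_\infty+4.
\]
Then $\bar u=Jx$ on $B_2$, the field $\bar g$ is symmetric and supported in $\{2\le|x|\le3\}$, and $\cS_c\bar g=\bar u$. Let $X_t$ be the flow of any divergence free field with $|w|\le4K|x|$ and $|\nabla w|\le2K$ on $\{1\le|x|\le4\}$. For small $t$ we have $\|X_{t*}\bar g-\bar g\|_\infty\le Ct$. We can therefore fix $T\in(0,1)$ with $e^{4KT}\le5/4$ such that, for all these flows,
\begin{equation}\label{seed}
\|\cS_c(X_{t*}\bar g)-\bar u\|_{C^{1,\gamma}(B_4)}\le\tfrac14\qquad(t\le T,\ |c|\le1).
\end{equation}
Finally, set
\[
\kappa=\tfrac1{64}\tanh(T/8),\qquad\rho(t,x)=\max\{|x|,\ell(t)\},\qquad\Lambda=\rho^{-\ep}.
\]
Note that $\dot\ell/\ell=-\kappa\ell^{-\ep}$ and $\ell\le\ep^{1/\ep}$.

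Let $\mathcal K$ be the set of pairs $(w,c)\in L^2((0,T)\times B_4)^2\times C([0,T])$ with the following properties. The function $c$ is $1$-Lipschitz and $c(0)=0$. For almost every $t$, the field $w(t)\in C^{1,\gamma}(\overline{B_4})$ is symmetric and divergence free, $w(t,0)=0$, and with $\lambda:=\partial_2w_2$,
\begin{align}
&|\nabla w|\le K\Lambda&&\text{on }B_4,\label{Ka}\\
&\lambda\ge\kappa\Lambda,\quad|\partial_1w_2|+|\partial_2w_1|\le\eta\Lambda&&\text{on }B_\ep,\label{Kb}\\
&|\nabla w(x)-\nabla w(y)|\le\eta\,r^{-\ep-\gamma}|x-y|^\gamma&&\text{if }0<r\le\min\{\ep,\rho(x),\rho(y)\}.\label{Kc}
\end{align}
The field $w$ will be the velocity seen from the moving point $c(t)e_1$.

The set $\mathcal K$ contains the pair formed by $w=\nabla^\perp\big(x_1x_2(|x|^2+\ell^2)^{-\ep/2}\big)$ and $c=0$, since this field has $\nabla w=\Lambda(J+O(\ep))$ and $|\nabla^2w|\le C\ep\Lambda/\rho$. The set is also convex, bounded and closed. Hence it is compact and metrizable for weak convergence of $w$ and uniform convergence of $c$.

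\medskip
\textbf{Step 2.} \emph{Trajectories.}
Fix $(w,c)\in\mathcal K$, and let $X_t$ be the flow of $w$. By \eqref{Ka}, $|w|\le2K\Lambda|x|$. For small $\ep$ we have $1/2\le\Lambda\le2$ on $B_4\setminus B_{\ep^3}$. In that region $|x|$ thus changes along a trajectory by a factor at most $5/4$.

Let $x\in B_\ep$ and $|x-y|\le2\rho(x)$. Since $\ep+\gamma\le1-2\delta$, the mean of $\rho^{-\ep-\gamma}$ over the segment $[x,y]$ is at most $C\rho(x)^{-\ep-\gamma}$. So \eqref{Kb} and \eqref{Kc} give
\begin{equation}\label{lin}
|w(x)-w(y)-\lambda(x)J(x-y)|\le C\eta\lambda(x)|x-y|.
\end{equation}
Taking $y=0$ and $y=(x_1,0)$, we find that along trajectories in $B_\ep$
\begin{equation}\label{rates}
\Big|\frac{\dif}{\dif t}\log\rho\Big|\le(1+C\eta)\lambda,\qquad\frac{\dif}{\dif t}\log|x_2|=(1+O(\eta))\lambda.
\end{equation}
Where $\rho=\ell$, we used $|\dot\ell/\ell|=\kappa\Lambda\le\lambda$.

Consider the image under $X_t$ of the segment $\{0\}\times[-\ep/2,\ep/2]$. The ratio $\tau$ of the first to the second component of its tangent solves
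\[
\dot\tau=-2\lambda\tau+\partial_2w_1-\partial_1w_2\,\tau^2,\qquad\tau(0)=0.
\]
By \eqref{Kb}, $|\tau|\le\eta/\kappa$. By \eqref{rates}, the endpoints move away from the $x_1$-axis. So the image contains a graph $x_1=h(t,x_2)$, $|x_2|\le\ep/2$, with $h(t,0)=0$ and $|\partial_2h|\le C\eta$.

Let $z=x_1-h(t,x_2)$ and $y=(h(t,x_2),x_2)$. The graph is a material curve, so along trajectories in $B_{\ep/2}$
\[
\dot z=w_1(x)-w_1(y)-\partial_2h\,\big(w_2(x)-w_2(y)\big)=-(1+O(\eta))\lambda z,
\]
by \eqref{lin}. Thus the logarithmic derivative of $|x_2z|$ is $O(\eta\lambda)$. It follows that, for small $\ep$, the weight $W=\rho^{-1-\ep+2\delta}|x_2z|^{-\delta}$ satisfies
\begin{equation}\label{W}
\Big|\frac{\dif}{\dif t}\log W\Big|\le\Big(1-\frac{3\delta}2\Big)\lambda,\qquad W\ge\frac\Lambda{2\rho}.
\end{equation}

\medskip
\textbf{Step 3.} \emph{The map $\mathcal F$.}
Take a trajectory that starts in $B_{\ep/4}$, off the $x_1$-axis. It stays in $B_{\ep/2}$ and $|x_2|$ increases along it. So $\nabla w$ is bounded along it up to time $T$. For bounded $f$, consider along this trajectory the boundary value problem
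\begin{equation}\label{bvp}
\dot G=-(\nabla w)^TG+f,\qquad G_1(T)=0,\quad G_2(0)=0.
\end{equation}
It is equivalent to $G=\mathcal G(f-\mathcal NG)$, where $\mathcal NG=(\partial_1w_2\,G_2,\ \partial_2w_1\,G_1)$ and
\[
\mathcal Gf(t)=\Big(-\int_t^Te^{-\int_t^{t'}\lambda}f_1(t')\dif t',\ \int_0^te^{-\int_{t'}^t\lambda}f_2(t')\dif t'\Big).
\]
Call a positive Lipschitz function $\omega(t)$ \emph{admissible} if $|\dot\omega|\le(1-\delta)\lambda\omega$. Constants are admissible. If $\omega$ is admissible and $|f|\le\lambda\omega$, then $|\mathcal Gf|\le2\omega/\delta$. Moreover,
\begin{equation}\label{tail}
\text{the times $t'$ with }\Big|\int_t^{t'}\lambda\Big|\ge n\text{ contribute at most }\frac2\delta e^{-\delta n}\omega(t)\text{ to }\mathcal Gf(t).
\end{equation}
Since $|\mathcal NG|\le C\eta\lambda|G|$, the operator $\mathcal G\mathcal N$ has norm at most $C\eta$ for the norm $\sup|G|/\omega$. So \eqref{bvp} has a unique solution, and for every admissible $\omega$,
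\begin{equation}\label{dich}
|f|\le\lambda\omega\quad\Longrightarrow\quad|G|\le C\omega,\qquad|G-\mathcal Gf|\le C\eta\,\omega.
\end{equation}

Fix a smooth $\chi_0:[0,\infty)\to[0,1]$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Define
\[
F(t,x)=\ep\,\chi_0\Big(\frac{|x|}{\ell(t)}\Big)\chi_0\Big(\frac{\ep^2}{|x|}\Big)|x|^{-\ep}\lambda(t,|x|e_1)\frac x{|x|^2}.
\]
This field is radial, so $F=\nabla P$ with $P(t,\cdot)$ supported in $\overline{B_{\ep^2}}$.

Along each of the above trajectories, let $g^1$ be the solution of \eqref{bvp} with $f=F$. Set $g^1=0$ elsewhere. Then $g^1$ is symmetric, continuous off the $x_1$-axis, and supported in $B_{2\ep^2}$. By \eqref{W}, $W$ is admissible and $|F|\le C\ep\lambda W$. Hence, almost everywhere,
\begin{equation}\label{g1}
|g^1|\le C\ep W.
\end{equation}
Let $r_j=2^j\ell(t)$ and $g_j^1=g^1\,1_{\{r_j\le\rho<2r_j\}}$ for $j\ge0$. We have $p\delta=1/2$, and $\int_{B_r}|x_2z|^{-1/2}\dif x\le Cr$ by integrating first in $x_1$. Therefore
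\begin{equation}\label{gj}
\|g_j^1\|_p\le C\ep\,r_j^{-\ep-\gamma},\qquad\|g^1\|_{3/2}\le C\ep\sum_{r_j\le1}r_j^{1/3-\ep}\le C\ep.
\end{equation}

Put $g=X_{t*}\bar g+g^1$. This field is bounded in $L^p$ on each $[0,T']$, $T'<T$, and belongs to $C([0,T);L^2)$. Along almost every trajectory it solves
\begin{equation}\label{geq}
\partial_tg+w\cdot\nabla g+(\nabla w)^Tg=\nabla P.
\end{equation}
We define $\mathcal F(w,c)=(\tilde w,\tilde c)$ by
\[
U(t)=\cS_{c(t)}g(t),\qquad\tilde w(t,x)=U(t,x)-U(t,0),\qquad\tilde c(t)=\int_0^tU_1(t',0)\dif t'.
\]

\medskip
\textbf{Step 4.} \emph{The velocity induced by $g^1$.}
Let $H_j=\nabla E*g_j^1$ and $H=\sum_jH_j$. By \eqref{gj} and the inequalities of H\"older, Calder\'on--Zygmund and Morrey,
\begin{gather*}
\|H_j\|_\infty\le C\ep\,r_j^{-\ep},\qquad[H_j]_{C^\gamma(\mathbb R^2)}\le C\ep\,r_j^{-\ep-\gamma},\\
|H_j(x)|+|x||\nabla H_j(x)|\le C\ep\,r_j^{1-\ep}/|x|\qquad\text{for }|x|\ge4r_j.
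\end{gather*}
Use the second line for $4r_j\le r$ and the first for $4r_j>r$. Summing the geometric series gives
\begin{equation}\label{Hhol}
|H(x)-H(y)|\le C\ep\,r^{-\ep-\gamma}|x-y|^\gamma\qquad\text{if }\rho(x),\rho(y)\ge r.
\end{equation}
In the same way, $H(x)=\sum_{r_j>\rho(x)}H_j(0)+O(\ep\Lambda(x))$.

By symmetry and incompressibility, each $H_j(0)$ is a multiple of $J$. The multiple is computed from $\partial_1E_{1i}(x)=x_i(x_2^2-x_1^2)/(4\pi|x|^4)$. Accordingly, with $y=r(\cos\theta,\sin\theta)$, define
\[
\mu(t,r)=-\frac1{4\pi}\int_0^{2\pi}\cos2\theta\;y\cdot g^1(t,y)\dif\theta,\qquad L(t,x)=\int_{\rho(t,x)}^\infty\mu(t,r)\frac{\dif r}r.
\]
The graph $z=0$ meets the circles $|y|=r$ almost orthogonally. So, for $\ell(t)\le r\le\ep/2$,
\begin{equation}\label{mucrude}
\int_0^{2\pi}rW\dif\theta\le Cr^{-\ep},\qquad|\mu(t,r)|\le C\ep\,r^{-\ep}.
\end{equation}
We conclude that
\begin{equation}\label{HL}
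H=LJ+O(\ep\Lambda).
\end{equation}

\medskip
\textbf{Step 5.} \emph{The sign and size of $L$.}
Write $\lambda_r(t)=\lambda(t,re_1)$. We claim that for $\ell(t)/\ep\le r\le\ep^3$,
\begin{equation}\label{mu}
\mu(t,r)=\frac{\ep r^{-\ep}}8\Big(\tanh\int_0^t\lambda_r\dif t'+\tanh\int_t^T\lambda_r\dif t'+o(1)\Big).
\end{equation}

Fix $n\ge1$, on which the $o$-terms may depend for the moment. Let $Q=\{t'\in[0,T):|t'-t|\le nr^\ep\}$. On $Q$ we have $\ell(t')^\ep\le(\ep r)^\ep+\ep nr^\ep$, hence $\ell(t')\le e^{2n}\ep r$. Consequently, for small $\ep$, both cut-offs in $F$ equal $1$ when $t'\in Q$ and $e^{-4Kn}r\le|x|\le e^{4Kn}r$. On this set, by \eqref{Kc} and \eqref{lin},
\[
\Lambda=(1+o(1))r^{-\ep},\qquad\lambda=(1+o(1))\lambda_r,\qquad w=\lambda_rJx+o(r^{1-\ep}).
\]
There $|w|\le4Kr^{-\ep}|x|$. So the trajectory that passes through $y=r(\cos\theta,\sin\theta)$ at time $t$ stays in this annulus during $Q$. By Gr\"onwall's inequality, its position at time $t'\in Q$ is
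\[
e^{\sigma J}y+o(r),\qquad\text{where }\sigma=\int_t^{t'}\lambda_r.
\]
Let $-A$ and $B$ be the values of $\sigma$ at the two ends of $Q$. At an end other than $0$ or $T$ we have $|\sigma|\ge\kappa n$.

Now compute $y\cdot\mathcal GF$, changing variables from $t'$ to $\sigma$ on $Q$ and using \eqref{tail} outside $Q$. Together with \eqref{dich}, this gives
\begin{align*}
y\cdot g^1(t,y)={}&\ep r^{-\ep}\Big(\int_{-A}^0S\dif\sigma-\int_0^B(1-S)\dif\sigma+o(1)\Big)\\
&+O\big((\eta+e^{-\delta\kappa n/2})\,\ep rW\big),
\end{align*}
where
\[
S(\sigma,\theta)=\frac{e^{2\sigma}\sin^2\theta}{e^{-2\sigma}\cos^2\theta+e^{2\sigma}\sin^2\theta}.
\]
The mean of $S$ in $\theta$ is $\xi=e^{2\sigma}/(1+e^{2\sigma})$, and the mean of $2S\cos^2\theta$ is $\xi^2$. Hence
\[
-\frac1{4\pi}\int_0^{2\pi}S\cos2\theta\dif\theta=\frac{\xi-\xi^2}2=\frac1{8\cosh^2\sigma}.
\]
Constants contribute nothing to $\mu$. Using \eqref{mucrude} for the error, we obtain
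\[
\mu=\tfrac18\ep r^{-\ep}\big(\tanh A+\tanh B+o(1)+O(e^{-\delta\kappa n/2})\big).
\]
Replacing $A$ and $B$ by the integrals in \eqref{mu} changes the bracket by $O(e^{-\kappa n})$. Letting $\ep\to0$ and then $n\to\infty$ proves \eqref{mu}.

The radii in $[\ell,2\ep^2]$ not covered by \eqref{mu} have $\dif r/r$-measure $O(\log(1/\ep))$. By \eqref{mucrude}, they contribute $o(1)\Lambda$ to $L$. Since $\int_\rho^\infty\ep r^{-\ep}\dif r/r=\Lambda$, we get
\begin{equation}\label{L1}
-o(1)\Lambda\le L\le\big(\tfrac14+o(1)\big)\Lambda.
\end{equation}
Suppose that $r^{-\ep}\ge1/(8\kappa)$. As $\ell^{-\ep}\ge1/(8\kappa)$ at all times, \eqref{Kb} gives $\lambda_r\ge1/8$ on all of $(0,T)$. The two hyperbolic tangents in \eqref{mu} then add up to at least $\tanh(T/8)=64\kappa$. Using this for the radii with $\Lambda/2\le r^{-\ep}\le\Lambda$, we obtain
\begin{equation}\label{L2}
L\ge(4\kappa-o(1))\Lambda\qquad\text{where }\Lambda\ge1/(4\kappa).
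\end{equation}

\medskip
\textbf{Step 6.} \emph{The fixed point.}
Let $U^0=\cS_c(X_{t*}\bar g)$. By \eqref{Sc}, \eqref{gj} and \eqref{HL},
\[
\nabla\tilde w=\nabla U^0+LJ+O(\ep\Lambda)\qquad\text{on }B_4.
\]
The field $\tilde w$ is symmetric, divergence free and zero at the origin. For small $\ep$ and every $t<T$, the other conditions defining $\mathcal K$ are checked as follows.
\begin{itemize}
\item By \eqref{seed} and \eqref{L1}, $|\nabla\tilde w|\le\|\nabla\bar u\|_\infty+1+\Lambda\le K\Lambda$.
\item On $B_\ep$ we have $\partial_2\tilde w_2\ge\frac34+L-C\ep\Lambda$. This is at least $\kappa\Lambda$, by \eqref{L1} where $\Lambda\le1/(4\kappa)$ and by \eqref{L2} elsewhere.
\item The off-diagonal entries of $\nabla U^0$ vanish at the origin by symmetry. So on $B_\ep$ we have $|\partial_1\tilde w_2|+|\partial_2\tilde w_1|\le C\ep^\gamma+C\ep\Lambda\le\eta\Lambda$, because $\gamma>1/2$.
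\item By \eqref{Sc}, \eqref{seed} and \eqref{Hhol}, the H\"older constant of $\nabla\tilde w$ on $\{\rho\ge r\}$ is at most $C+C\ep r^{-\ep-\gamma}$. For $r\le\ep$ this is at most $\eta r^{-\ep-\gamma}$.
\item $|\tilde c'|\le\frac14+C\ep\le1$.
\end{itemize}
Hence $\mathcal F(\mathcal K)\subset\mathcal K$.

To prove continuity, fix $\ep$ and let $(w^n,c^n)\to(w,c)$ in $\mathcal K$. On each $[0,T']$, $T'<T$, the fields $w^n$ are bounded in $C^{1,\gamma}$. Therefore $\int_0^tw^n\to\int_0^tw$ in $C^1$, uniformly for $t\le T'$, and trajectories converge locally uniformly on $[0,T)$.

Consider the trajectories through a given point $(t,x)$ with $x\in B_{2\ep^2}$ and $x_2\ne0$. They stay at a positive distance from the $x_1$-axis, uniformly in $n$. So the coefficients and sources in \eqref{bvp} are uniformly bounded on $(0,T)$. They converge weak-star, since they are linear in $w^n$ and equicontinuous in $x$. By \eqref{dich} with a constant weight, the solutions are uniformly bounded, hence uniformly Lipschitz. Every uniform limit solves the limiting problem, whose solution is unique. The same argument, with an initial value problem, applies to $X_{t*}^n\bar g$.

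Thus the fields $g(t)$ converge almost everywhere, and in $L^2$ by \eqref{gj}. The fields $U(t)$ then converge uniformly on $B_4$ for each $t$, and they are uniformly bounded. So $\mathcal F$ is continuous. By the Schauder--Tychonoff theorem, it has a fixed point $(w,c)$.

\medskip
\textbf{Step 7.} \emph{Proof of} (i).
For this fixed point, set
\[
\hat g(t)=g(t,\cdot-c(t)e_1),\qquad\hat P(t)=P(t,\cdot-c(t)e_1),\qquad u=\cS\hat g,\qquad g_0=g(0).
\]
Then $u\in C([0,T);V\cap H^2)$, and $u$ is bounded in $W^{2,p}\subset W^{1,\infty}$ on each $[0,T']$. Since $U_2(t,0)=0$, we have $u(t,x+ce_1)=w(t,x)+\dot c\,e_1$ on $B_4$. So \eqref{geq} becomes
\[
\partial_t\hat g+u\cdot\nabla\hat g+(\nabla u)^T\hat g=\nabla\hat P
\]
along almost every trajectory of the flow $\Phi_t$ of $u$. For $\phi\in\mathcal D$ it follows that
\[
\frac{\dif}{\dif t}(u,\phi)_V=\frac{\dif}{\dif t}\int\hat g\cdot\phi\dif x=\int\hat g\cdot[u,\phi]\dif x=\mathcal B(u,u,\phi).
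\]
The last equality holds because $\hat g-(u-\Delta u)$ is a gradient, while $[u,\phi]$ is divergence free and compactly supported. So $u$ is a weak solution.

The equation also gives
\[
\partial_t\big((\nabla\Phi_t)^T\,\hat g\circ\Phi_t\big)=\nabla(\hat P\circ\Phi_t).
\]
Hence $\hat g(t)$ differs from $\Phi_{t*}v_0$ by a gradient, and $u$ is Lagrangian. The lower bound in (i) is \eqref{Kb} on $B_{\ell(t)}$.

\medskip
\textbf{Step 8.} \emph{Proof of} (ii).
As $\bar g$ is smooth, it suffices to treat $g^1(0)$. Let $X,X'$ be the trajectories starting from points $a,a'\in B_{\ep/4}$ off both axes. Suppose that
\[
\vartheta:=|a-a'|\,|a_2|^{-1-\delta}\le\tfrac14.
\]
As long as $|X-X'|\le\rho(X)/2$, \eqref{lin} and \eqref{rates} give
\[
\frac{\dif}{\dif t}\log|X-X'|\le(1+\delta)\frac{\dif}{\dif t}\log|X_2|.
\]
By continuity, $|X-X'|\le\vartheta|X_2|^{1+\delta}\le\vartheta\rho(X)$ on all of $[0,T)$. From \eqref{Kc} and the formula for $F$ we then obtain
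\[
|\nabla w(X)-\nabla w(X')|\le C\eta\vartheta^\gamma\lambda(X),\qquad|F(X)-F(X')|\le C\vartheta^\gamma\lambda(X)W(X').
\]
By the first inequality and \eqref{W}, the weight $W(X')$ is admissible along $X$.

The difference $g^1(X)-g^1(X')$ solves \eqref{bvp} along $X$ with
\[
f=F(X)-F(X')-\big(\nabla w(X)-\nabla w(X')\big)^Tg^1(X').
\]
By \eqref{g1}, $|f|\le C\vartheta^\gamma\lambda(X)W(X')$. So \eqref{dich} gives $|g^1(0,a)-g^1(0,a')|\le C\vartheta^\gamma W(0,a')$. When $\vartheta>1/4$ we use \eqref{g1} directly.

At time $0$ we have $z=x_1$ and $\rho\ge\ell(0)>0$. Thus, for $0<b\le\gamma$,
\[
|g^1(0,a)-g^1(0,a')|\le C_\ep|a-a'|^b|a_2|^{-b(1+\delta)}\big(|a_1a_2|^{-\delta}+|a_1'a_2'|^{-\delta}\big).
\]
Take $a'=a+e$ and $b=1/r-4\delta$. Then $r(b(1+\delta)+\delta)<1$. By H\"older's inequality, the right side has $L^r(B_{\ep/4})$ norm at most $C_\ep|e|^b$. This proves (ii) for $|e|\le\ep^2$. For larger $e$ it follows from $g_0\in L^r$.
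\end{proof}

The proposition leads to the counterpart of the Main theorem.

\begin{theorem}\label{blowup}
Suppose that $\mathcal O$ has an axis of symmetry, and let $0<\beta<1/2$. There are $T<\infty$ and
\[
u_0\in V\cap H^{5/2-\beta}(\Omega)\cap C^{1,1-\beta}(\overline\Omega)
\]
with the following properties.
\begin{itemize}
\item[(i)] The vorticity $q[u_0]$ is compactly supported and belongs to $W^{-\beta,1}$. The datum has mass modulus $Ce^{\beta N}$ for some $C$.
\item[(ii)] On each $[0,T']$, $T'<T$, there is a unique weak solution, and it is bounded in $H^{5/2-\beta}\cap C^{1,1-\beta}$.
\item[(iii)] For some finite $r$, $\|\nabla u(t)\|_r\to\infty$ as $t\to T$.
\end{itemize}
There is no weak solution on $[0,T]$. In particular, \eqref{wf} has no solution in $C([0,T];V)\cap L^\infty(0,T;H^2)$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{constr} with $\delta=\beta/32$ and a fixed small $\ep$, and let $u_0=\cS g_0$. By part (ii) of the proposition, $g_0\in H^{1/2-\beta}\cap W^{1-\beta,1}$. Hence $q[u_0]=\curl g_0\in W^{-\beta,1}$. By Lemma \ref{stokes} and interpolation, $u_0\in H^{5/2-\beta}\cap W^{2,p}$, and $W^{2,p}\subset C^{1,1-\beta}$. Statement (ii) now follows from \eqref{T} and Lemma \ref{stab}.

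Let $g_\tau$ be the mollification of $g_0$ at scale $\tau\le1$. The translation estimates give
\[
\|\curl g_\tau\|_1\le C\tau^{-4\delta},\qquad\|g_0-g_\tau\|_{L^2\cap L^4}\le C\tau^{1/8}.
\]
Take $a_N=\cS g_\tau$ with $\tau=c_1e^{-8N}$ and $c_1$ small. This gives the modulus $Ce^{32\delta N}=Ce^{\beta N}$.

Finally, part (i) of the proposition gives $\|\nabla u(t)\|_{4/\ep}\ge\kappa\,\ell(t)^{-\ep/2}\to\infty$. By \eqref{sob}, $\|u(t)\|_Y\to\infty$ as well. A weak solution on $[0,T]$ would be bounded in $Y$ and would coincide with $u$ on $[0,T)$ by Lemma \ref{stab}, which is impossible.
\end{proof}

\section{Discussions and comments}

For compactly supported vorticity, the two theorems locate the threshold on the $L^1$-based Sobolev scale. Every finite measure gives a global solution, while for each $\beta>0$ some element of $W^{-\beta,1}$ does not. Smallness does not help. The map $u\mapsto Au(At,x)$ preserves \eqref{EA}, so the data of Theorem \ref{blowup} can be taken arbitrarily small.

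On the $H^s$ scale, the question of \cite{YZ} is not completely settled. Global well-posedness holds for $s\ge3$, and it fails for $2\le s<5/2$ outside symmetric obstacles. For $5/2\le s<3$ we obtain it only under condition \eqref{osgood}. Our bound on the datum allows the unfiltered velocity to be singular along a line, and this is why the construction stops at $5/2$.

Three further questions remain open. We do not know what happens for moduli between \eqref{osgood} and exponential growth. We have not removed the symmetry of the obstacle in Theorem \ref{blowup}, where it keeps the axes of the strain from rotating. Nor do we know whether the singular solution continues beyond $T$ in a class larger than $Y$.

\end{document}
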